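# Periodic retracts of looped finite suspensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen and Wu showed that if $X$ is a smash product of 2-local two-cell complexes, then $\Omega\Sigma X$ retracts onto the loop spaces of arbitrarily high suspensions of $X$. We prove a periodicity theorem at every prime for every connected finite complex $X$ whose reduced mod $p$ homology has dimension at least two. There is a non-contractible finite complex $W$ whose looped suspensions retract off $\Omega\Sigma X$ along an arithmetic progression, with exponentially growing multiplicity. For stably indecomposable $X$ we determine exactly when one can take $W=\Sigma X$. It follows that every non-contractible finite $p$-local suspension other than a sphere is $p$-hyperbolic. We also prove that a rationally hyperbolic finite suspension has no homotopy exponent at any prime.

## 1. Introduction

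Fix a prime $p$. All suspensions are localized at $p$, and *finite* means that the total $\mathbb Z_{(p)}$-homology is finitely generated. Throughout, $X$ is a connected finite pointed complex. We write

$$H(-)=\tilde H_*(-;\mathbb F_p),\qquad V=H(X),\qquad \chi=\dim V_{\rm even}-\dim V_{\rm odd},$$

and we assume $V\ne0$. The $n$-fold smash power is $X^{(n)}$, and a wedge of $m$ copies of $Z$ is $mZ$. The notation $Z\mid Y$ means that $Z$ is a homotopy retract of $Y$.

### Previous results

The *periodic problem* asks when $\Omega\Sigma^{1+l}X\mid\Omega\Sigma X$ for arbitrarily large $l$. In that case the stable homotopy groups of $\Sigma X$ are summands of its unstable homotopy groups. The best results known to me are the following.

* **Chen and Wu** [CW, Theorem 1.1] treat $p=2$ and $X=X_1\wedge\dots\wedge X_\ell$, where $X_i$ has two cells, of dimensions $c_i<d_i$. They obtain $l=\frac{3^k-1}{2}M$, where $M=\sum(c_i+d_i)$. For a single two-cell complex, their Proposition 3.1 leads to all multiples of $M$.
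* **Beben and Wu** [BW, Theorem 1.1] treat odd $p$ and suspensions $X$ with $V$ concentrated in one parity and $1<\dim V<p-1$. Their $l$ also grows geometrically, with an improvement in rank two. They obtain only a homological analogue in rank $p$, and leave out rank $p-1$. They also report a later strengthening by other authors for odd cells, which I have not seen.
* **Huang and Wu** [HW] call a space *$\mathbb Z/p^r$-hyperbolic* if the number $t_N$ of $\mathbb Z/p^r$-summands in $\bigoplus_{i\le N}\pi_i$ satisfies $\liminf(\log t_N)/N>0$. Counting all $r$ together defines *$p$-hyperbolic*. Their Question 1.4(2) asks whether every finite suspension with infinitely many $p$-torsion summands is $p$-hyperbolic. They prove this for Moore spaces, and under several hypotheses on retracts and homotopy groups. Boyde [B1, B2] gives sufficient conditions in $K$-theory and in homology.
* One half of **Moore's conjecture** says that a rationally hyperbolic finite complex has no homotopy exponent at any prime. Selick [Se] proved this at odd primes for suspensions with torsion-free homology. Beben and Wu deduced it for their spaces from a theorem of Stanley [St].

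### New results

**Theorem A.** *Suppose $\dim V\ge2$. There are a non-contractible retract $W$ of some $\Sigma X^{(a)}$ and an integer $D\geq1$ such that*
$$\Omega\big(2^j\,\Sigma^{jD}W\big)\ \big|\ \Omega\Sigma X\qquad\text{for all }j\ge1 .$$
*In particular, $(\pi_i^sW)^{\oplus 2^j}$ is a direct summand of $\pi_{i+jD}(\Sigma X)$ whenever $jD\ge i$.*

Call $X$ **doubling** if $2\Sigma^{1+s}X\mid\Sigma X^{(1+b)}$ for some $s,b\ge1$. This is one of the hypotheses of [HW, Theorem 1.5]. There, periodic retractions onto suspensions of $X$ are assumed separately. We show that doubling implies periodicity.

**Theorem B.**

1. *Suppose $\mu\Sigma^{1+s}X\mid\Sigma X^{(1+b)}$ with $\mu\ge2$. For all large $j$ with $p\nmid 1+jb$, we have $\Omega(m_j\Sigma^{1+js}X)\mid\Omega\Sigma X$, where $m_j\ge\mu^{\,j-O(\sqrt j)}$. In particular, Theorem A holds with $W=\Sigma X$.*
2. *Suppose $X$ is stably indecomposable and not doubling. There is a number $\rho$ such that every $l\ge1$ with $\Omega\Sigma^{1+l}X\mid\Omega\Sigma X$ has the form $\rho(p^t-1)$ or $\rho(2p^t-1)$.*

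*Thus, for stably indecomposable $X$, the set of such $l$ contains an infinite arithmetic progression if and only if $X$ is doubling.*

**Theorem C.**

1. *Let $X$ be a suspension with $\chi\not\equiv\pm1\pmod p$. Then $X$ is doubling if it is Spanier–Whitehead self-dual up to a shift. It is also doubling if $V$ is concentrated in one parity and $\dim V\le p$.*
2. *For the spaces of Chen and Wu, $\Omega\Sigma^{1+jM}X\mid\Omega\Sigma X$ for **every** $j\ge1$. For large $j$, one may replace $\Sigma^{1+jM}X$ by a wedge of $2^{\ell j-O(\sqrt j)}$ copies of it.*
3. *For each odd $p$ there is a suspension $X$ with $p-1$ cells, all of even dimension, such that $\Omega\Sigma^{1+l}X\mid\Omega\Sigma X$ holds for no $l\ge1$.*

Part 2 strictly contains the main theorem of [CW]. Parts 1 and 3 settle the two ranks left open in [BW]: periodicity holds in rank $p$ and can fail in rank $p-1$. Part 3 also shows that Theorem A needs the auxiliary complex $W$.

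**Corollary D.** *If $\dim V\ge2$, then $\Sigma X$ is $\mathbb Z/p^r$-hyperbolic for some $r$, and hence is $p$-hyperbolic.*

This answers the question of Huang and Wu for all suspensions except $p$-local spheres.

**Theorem E.** *If $\dim\tilde H_*(X;\mathbb Q)\ge2$, then $\pi_*(\Sigma X)$ has elements of order $p^r$ for every $r$.*

This is the hyperbolic half of Moore's conjecture for all finite suspensions and all primes. The elliptic half is not addressed here.

## 2. Realizable maps

In this section $Y$ and $Z$ are retracts of suspensions of connected finite complexes. A linear map $H(Z)\to H(Y)$ is *realizable* if a map of spaces induces it. Realizable maps form a vector space, because $Z$ is a co-H-space. A map inducing an isomorphism on $H$ is an equivalence.

Every element of $\mathbb F_pS_n$ acts realizably on $H(\Sigma X^{(n)})=\Sigma V^{\otimes n}$. Maps $\Sigma A\to\Sigma A'$ and $\Sigma B\to\Sigma B'$, applied one after the other, realize their tensor product on $\Sigma A\wedge B$.

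We use the standard fact that a module-finite $\mathbb Z_{(p)}$-algebra is semiperfect if its rationalization is a product of matrix algebras over $\mathbb Q$. This applies to $\mathbb Z_{(p)}S_n$ and to the endomorphism ring of a finite spectrum. It has three consequences.

* An idempotent $e\in\mathbb F_pS_n$ lifts to $\mathbb Z_{(p)}S_n$. Its telescope is a retract of $\Sigma X^{(n)}$ with homology $\Sigma eV^{\otimes n}$.
* A stable self-map of a finite spectrum that is idempotent on $H$ determines a stable retract.
* An indecomposable finite spectrum has a local endomorphism ring.

For a realizable endomorphism $z$ of $H(Y)$, write

$$Z\prec z\quad\text{if}\quad gzf=1_{H(Z)}\ \text{ for some realizable } f,g .$$

It suffices that $gzf$ be invertible. The relation $Z\prec 1_{H(Y)}$ means $Z\mid Y$. Composing the witnessing maps gives, for $w\in\mathbb F_pS_b$,

$$Z\prec z\ \text{ on }Y,\quad Z'\prec1\otimes w\ \text{ on }Z\wedge X^{(b)}\quad\Longrightarrow\quad Z'\prec z\otimes w\ \text{ on }Y\wedge X^{(b)}.\tag{2.1}$$

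**Lemma 2.1.** *Let $z,z'$ belong to the algebra $R_Y$ of realizable endomorphisms of $H(Y)$. Suppose $\dim zU\le c\dim z'U$ for every finite-dimensional $R_Y$-module $U$. If $mZ\prec z$, then $\lfloor m/c\rfloor Z\prec z'$.*

*Proof.* Let $R=R_{Y\vee Z}$, let $J$ be its radical, and let $e$ be the projection onto $H(Z)$. Then $R_Y=(1-e)R(1-e)$. By hypothesis there are $f_i\in(1-e)Re$ and $g_i\in eR(1-e)$ with $g_izf_k=\delta_{ik}e$ for $i,k\le m$. Hence every simple $R$-module $U$ satisfies
$$m\dim eU\le\dim zU\le c\dim z'U .$$

Put $m'=\lfloor m/c\rfloor$. In every matrix factor of $R/J$, the rank of $z'$ is at least $m'$ times the rank of $e$. So there are $f_i'\in(1-e)Re$ and $g'_i\in eR(1-e)$ with $g'_iz'f'_k\equiv\delta_{ik}e\pmod J$ for $i,k\le m'$. Since $J$ is nilpotent, the matrix $(g_i'z'f_k')$ is invertible over $eRe$. ∎

Let $\beta_n\in\mathbb ZS_n$ be the Dynkin element, which sends $x_1\otimes\dots\otimes x_n$ to $[\dots[x_1,x_2],\dots,x_n]$. It satisfies $\beta_n^2=n\beta_n$. The next lemma is a form of the splitting of Wu [Wu] and Selick–Wu [SW]. We include a proof because $X$ need not be a suspension.

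**Lemma 2.2.** *If $Z\prec\beta_n$ on $\Sigma X^{(n)}$, then $\Omega Z\mid\Omega\Sigma X$.*

*Proof.* Let $w:\Omega\Sigma X^{(n)}\to\Omega\Sigma X$ be the loop map extending the iterated Samelson product. Let $\gamma:\Omega\Sigma X\to\Omega\Sigma X^{(n)}$ be the James–Hopf map, defined using the lexicographic order from the right.

Give the homology algebras $T(V)$ and $T(V^{\otimes n})$ the decreasing filtration by the number of letters from $V$. The reduced diagonal of $X$ only increases this number. Thus the coproducts, $w_*$ and $\gamma_*$ are filtered, and on associated graded objects:

* $V$ is primitive;
* $w_*$ is the algebra map extending $\beta_n$;
* $\gamma_*$ sends a word to the signed sum over all partitions of its positions into $n$-element blocks, listed in order of their last elements.

The subalgebra $B\subset T(V)$ generated by $\beta_nV^{\otimes n}$ is a sub-Hopf algebra concentrated in lengths divisible by $n$. Take $u\in B$ and $y\in V^{\otimes n}$. Consider the terms of $\gamma_*(uy)$ whose last block contains exactly $i$ letters of $u$, where $0<i<n$. Their sum factors through the component of the coproduct of $u$ whose second factor has length $i$. This component is zero. So $\gamma_*(uy)=\gamma_*(u)\otimes y$, and therefore $\operatorname{gr}(\gamma w)_*=T(\beta_n)$.

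Choose maps $f,g$ with $g_*\beta_nf_*=1$. Filter $H_*(\Omega Z;\mathbb F_p)$ by powers of its augmentation ideal $I$. The homology suspension $I/I^2\to H(Z)$ is an isomorphism, because $Z$ is a retract of a suspension. The composite $\Omega g\circ\gamma\circ w\circ\Omega f$ induces an algebra endomorphism of the associated graded algebra, and this is the identity on $I/I^2$. The composite is therefore a mod $p$ homology isomorphism, and hence an equivalence. ∎

**Lemma 2.3.** *Let $E_0,E_1,\dots$ be stable retracts of suspensions of smash powers of $X$. If the graded vector spaces $H(E_r)$ agree up to shift, then infinitely many $E_r$ are stably equivalent up to shift.*

*Proof.* By the Künneth theorem, a single power of $p$ annihilates the torsion in the homology of all smash powers of $X$. So, up to shift, there are finitely many possibilities for $H_*(E_r;\mathbb Z_{(p)})$.

A finite spectrum with prescribed homology is built, through its homology decomposition, by attaching cones on finitely many prescribed Moore spectra. The attaching maps are zero on homology, so they are rationally trivial. Each therefore lies in the finite torsion subgroup of a finitely generated $\mathbb Z_{(p)}$-module. By induction, only finitely many homotopy types occur. ∎

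## 3. From smash powers to the loop space

The next lemma bounds the rank of $\beta_n$ from below by that of an element involving very few letters.

**Lemma 3.1.** *Let $n\geq2$ be prime to $p$, with $\nu$ distinct prime factors, and put $h=2^\nu-1$. Let $\tau\in S_b$ be an involution. Assume $n\ge4bh-3$, or $(n,b)=(15,2)$. Put*
$$z=\big((1-\tau)\otimes(1+\tau)\big)^{\otimes h}\otimes1\in\mathbb F_pS_n .$$
*Then $\dim zU\le n\dim\beta_nU$ for every finite-dimensional $\mathbb F_pS_n$-module $U$.*

*Proof.* Extend scalars to $\overline{\mathbb F}_p$. Let $c$ be an $n$-cycle and $\zeta$ a primitive $n$th root of unity.

In characteristic zero, the Lie representation of $S_n$ is induced from a faithful character of $\langle c\rangle$ (Klyachko; see [Re, Chapter 8]). Since $p\nmid n$, both representations have projective reductions mod $p$. Projective modules are determined by their ordinary characters. So the idempotents $\beta_n/n$ and $\frac1n\sum\zeta^{-i}c^i$ are equivalent, and $\dim\beta_nU$ is the dimension of the $\zeta$-eigenspace of $c$.

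Put
$$x=\prod_{q\mid n,\ q\text{ prime}}(1-c^{n/q}).$$
Its image is the sum of the eigenspaces of $c$ for the primitive $n$th roots of unity. Hence $\dim xU\le n\dim\beta_nU$. Expanding gives $x=1+\sum_{i=1}^h\pm c_i$. Each $c_i$ is a nontrivial power of $c$, so it has no fixed point.

Choose $b$-element sets $A_1,\dots,A_h$ such that the $2h$ sets $A_i$ and $c_iA_i$ are pairwise disjoint. If $n\ge4bh-3$, this can be done one point at a time. Indeed, the set $T$ of points already used has at most $2bh-2$ elements, so we may choose a new point of $A_i$ outside $T\cup c_i^{-1}T$. If $(n,b)=(15,2)$, the $c_i$ are the translations of $\mathbb Z/15$ by $5,3,8$, and we take $\{0,1\},\{4,9\},\{2,3\}$ respectively.

Let $\sigma_i$ be a copy of $\tau$ on $A_i$, and let $\sigma_i'=c_i\sigma_ic_i^{-1}$. These $2h$ involutions commute, and
$$(1-\sigma'_i)\,c_i\,(1+\sigma_i)=c_i(1-\sigma_i)(1+\sigma_i)=0.$$
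Consequently
$$\prod_i(1-\sigma_i')\cdot x\cdot\prod_i(1+\sigma_i)=\prod_i(1-\sigma'_i)(1+\sigma_i).$$
The right side is conjugate to $z$, so $\dim zU\le\dim xU$. ∎

**Proposition 3.2.** *Suppose $W\mid\Sigma X^{(a)}$, and suppose that:*

* *(i) $\mu\Sigma^sW\mid W\wedge X^{(b)}$, where $\mu\ge2$;*
* *(ii) for some $K$ and some involution $\tau\in S_{Kb}$, we have $\Sigma^{Ks}W\prec1\otimes(1\pm\tau)$ on $W\wedge X^{(Kb)}$, for each of the two signs.*

*Then $\Omega(m_j\Sigma^{js}W)\mid\Omega\Sigma X$ for all large $j$ with $p\nmid a+jb$, where $m_j\ge\mu^{\,j-O(\sqrt j)}$. If $p\nmid a$, there is $D$ with $\Omega(2^j\Sigma^{jD}W)\mid\Omega\Sigma X$ for all $j\ge1$.*

*Proof.* Put $n=a+jb$. The number $h$ in Lemma 3.1 is less than the number of divisors of $n$, so $h<2\sqrt n$. For large $j$, that lemma therefore applies to $\tau\in S_{Kb}$, and $2hK\le j$.

Start from $W\prec 1$ on $\Sigma X^{(a)}$. Apply (2.1) $2h$ times using (ii), and then $j-2hK$ times using (i). After permuting coordinates, this gives
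$$\mu^{\,j-2hK}\,\Sigma^{js}W\prec z .$$
Lemmas 3.1 and 2.1 now give $m_j\Sigma^{js}W\prec\beta_n$ with $m_j=\lfloor\mu^{\,j-2hK}/n\rfloor$. Apply Lemma 2.2.

If $p\nmid a$, choose a sufficiently large multiple $J$ of $p$. Then $p\nmid a+jJb$ and $m_{jJ}\ge2^j$ for all $j\ge1$. Take $D=Js$. ∎

## 4. Proofs of Theorem A and Corollary D

We construct retracts of high smash powers of $X$ whose homology has constant size. The starting partition is modelled on J. Smith's staircase [Ra, Appendix C]. The device of adding all available nodes of one residue is familiar from the work of Scopes and of Chuang and Rouquier.

In this section, $m=\dim V_{\rm even}$ and $n=\dim V_{\rm odd}$, so $m+n\ge2$.

A finitely generated projective right $\mathbb F_pS_N$-module $P$ determines, by telescopes, a space $W(P)$ with homology $\Sigma P\otimes_{S_N}V^{\otimes N}$. Module maps induce realizable maps. Induction from $S_N$ to $S_{N+b}$ corresponds to smashing with $X^{(b)}$. The *character* of $P$ is the ordinary character $\sum c_\lambda[\lambda]$ of its lift to $\mathbb Z_{(p)}$. We use two facts from representation theory.

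**Hook Schur functions** [BR]. Let $x_1,\dots,x_m$ and $y_1,\dots,y_n$ be the monomials $t^{\deg}$ for homogeneous bases of $V_{\rm even}$ and $V_{\rm odd}$. Lifting $V$ to a graded lattice and rationalizing shows that $P\otimes_{S_N}V^{\otimes N}$ has Poincaré polynomial $\sum c_\lambda\,hs_\lambda(x;y)$.

Here $hs_\lambda=0$ unless $\lambda_{m+1}\le n$, and we call partitions satisfying this inequality *admissible*. Suppose an admissible $\lambda$ contains the rectangle with $m$ rows and $n$ columns. Then
$$hs_\lambda=s_{(\lambda_1-n,\dots,\lambda_m-n)}(x)\;s_{(\lambda'_1-m,\dots,\lambda'_n-m)}(y)\prod_{i,j}(x_i+y_j).\tag{4.1}$$

**Residue induction** ([Kl, Part I]; [CR, §7.1]). For $\alpha\in\mathbb F_p$, let $F_\alpha P$ be the generalized $\alpha$-eigenspace of the Jucys–Murphy element $L_{N+1}=\sum_{i\le N}(i,N+1)$, acting as an endomorphism of $\operatorname{Ind}_{S_N}^{S_{N+1}}P$. Then
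$$F_\alpha^kP\cong(F_\alpha^{(k)}P)^{\oplus k!}$$
for a projective module $F_\alpha^{(k)}P$. On characters, $F^{(k)}_\alpha$ adds $k$ addable nodes of residue $\alpha$ in all possible ways. The residue of the node $(i,j)$ is $j-i \bmod p$.

### Step 1: retracts of constant size

For $u,v\ge0$, form a partition $\lambda(u,v)$ from the $m\times n$ rectangle as follows:

* lengthen row $i$ by $u+(p-1)(m-i)$, for $1\le i\le m$;
* lengthen column $j$ by $v+(p-1)(n-j)$, for $1\le j\le n$.

The partition $\lambda(0,0)$ is a $p$-core. Indeed, a node $(i,j)$ of the rectangle has hook length $p(m-i+n-j)+1$. The nodes of the two staircases have hook lengths $pk+c$ with $1\le c\le p-1$. So its Specht module $P_0$ is projective.

Suppose the admissible part of the character of $P$ is exactly $[\lambda(u,v)]$. Adding nodes to an inadmissible partition never makes it admissible. The addable nodes of $\lambda(u,v)$ that preserve admissibility are:

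* $m$ nodes at the ends of the first $m$ rows, all of residue $\alpha=n-m+u+1$;
* $n$ nodes at the ends of the first $n$ columns, all of residue $n-m-v-1$.

These two residues agree exactly when $p\mid u+v+2$. Hence:

* if $p\nmid u+v+2$, the admissible part of $F_\alpha^{(m)}P$ is $[\lambda(u+1,v)]$;
* if $p\mid u+v+2$, the admissible part of $F_\alpha^{(m+n)}P$ is $[\lambda(u+1,v+1)]$.

When $p\mid u+v$, we can make $p-2$ steps of the first kind and then one of the second kind. This takes $(u,v)$ to $(u+p-1,v+1)$. Repeating from $P_0$ gives projective modules $P_r$ with admissible part $[\lambda((p-1)r,r)]$.

Put $W_r=W(P_r)$, which is a retract of some $\Sigma X^{(N_r)}$. By (4.1), the Poincaré polynomial of $W_0$ is nonzero. That of $W_r$ is obtained from it by multiplying by
$$\big((x_1\cdots x_m)^{p-1}y_1\cdots y_n\big)^r=t^{r\delta},\qquad \delta>0 .$$

So the connectivity of $W_r$ tends to infinity, while its dimension minus its connectivity stays constant. By Lemma 2.3 and the Freudenthal theorem, there are $r<r'$ with
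$$W_{r'}\simeq\Sigma^sW_r,\qquad s=(r'-r)\delta .$$
Put $W=W_r$, $a=N_r$ and $b=N_{r'}-N_r$.

### Step 2: the hypotheses of Proposition 3.2

In the passage from $P_r$ to $P_{r'}$, replace every divided power $F_\alpha^{(k)}$ by $F_\alpha^k$. The result is a direct summand
$$Q\cong P_{r'}^{\oplus\mu}\quad\text{of}\quad\operatorname{Ind}_{S_a}^{S_{a+b}}P_r,\qquad\mu\ge(m+n)!\ge2 .$$
This proves (i).

The module $Q$ is a simultaneous generalized eigenspace of $L_{a+1},\dots,L_{a+b}$. The last two eigenvalues coincide, because the last step adds $m+n\ge2$ nodes of one residue.

Put $L=L_{a+b-1}$ and $L'=L_{a+b}$, and let $\tau$ transpose the last two letters. Then $\tau$ commutes with the earlier Jucys–Murphy elements, with $L+L'$, and with $LL'$. So $\tau$ preserves $Q$. The relation $L'\tau=\tau L+1$ gives, for $\varepsilon=\pm1$,
$$L'(\tau-\varepsilon)-(\tau-\varepsilon)L=1-\varepsilon(L'-L).$$

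The right side is invertible on $Q$, since $L'-L$ is nilpotent there. Thus the projection onto $Q$ is a sum of two module endomorphisms, each factoring through $\tau-\varepsilon$. Lemma 2.1 with $c=2$ gives
$$\lfloor\mu/2\rfloor\,\Sigma^sW\prec1\otimes(\tau-\varepsilon).$$
This proves (ii) with $K=1$.

If $p\mid a$, replace $W$ by $W\wedge X$ and $a$ by $a+1$. This preserves (i) and (ii). Proposition 3.2 now gives the retractions of Theorem A. The assertion about homotopy groups follows from the Freudenthal theorem. ∎

**Proof of Corollary D.** Some group $\pi_i^sW$ has nonzero torsion. If $W$ is rationally trivial, its lowest nonzero group does. Otherwise there are stable maps $S^d\to W\to S^d$ whose composite has nonzero degree. The image of $J$ contains elements of arbitrarily large $p$-power order, and these give nonzero torsion in $\pi_*^sW$.

So some $\pi_i^sW$ has a summand $\mathbb Z/p^r$. By Theorem A, $\pi_{i+jD}(\Sigma X)$ has at least $2^j$ such summands for all large $j$. ∎

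## 5. Proof of Theorem B

**Part 1.** We apply Proposition 3.2 with $W=\Sigma X$ and $a=1$. Only (ii) needs proof.

Put $k=1+b$. Choose $f_1,f_2:\Sigma^sV\to V^{\otimes k}$ and maps $g_1,g_2$ in the other direction, all realizable after one suspension, with $g_if_j=\delta_{ij}$. Let $\tau$ exchange the two blocks of $V^{\otimes k}\otimes V^{\otimes k}$. Then $(g_1\otimes g_2)\tau(f_1\otimes f_2)=0$, so
$$(g_1\otimes g_2)(1\pm\tau)(f_1\otimes f_2)=1 .$$
Apply this to the two middle blocks of
$$\Sigma X^{(1+4b)}=\Sigma X\wedge X^{(k)}\wedge X^{(k)}\wedge X^{(2b-2)} .$$
We obtain $\Sigma^{1+2s}X^{(1+2b)}\prec1\otimes(1\pm\tau)$. Since $\Sigma^{1+4s}X\mid\Sigma^{1+2s}X^{(1+2b)}$, condition (ii) holds with $K=4$.

**Part 2.** Let $Z=\Sigma^{1+l}X$, and suppose $\Omega Z\mid\Omega\Sigma X$. Since $X$ is stably indecomposable, every realizable endomorphism of $H(Z)$ is invertible or nilpotent. So $R_Z$ is local, with a finite residue field $\mathbb F$.

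Consider the composite $\phi:\Sigma^lX\to\Omega Z\to\Omega\Sigma X$. Its suspension has a left inverse. The James splitting $\Sigma\Omega\Sigma X\simeq\bigvee_k\Sigma X^{(k)}$ realizes the decomposition of homology by tensor length. Let $f_k$ be the components of $(\Sigma\phi)_*$. We have a finite sum $\sum g_kf_k=1$ with realizable $g_k$. Since $R_Z$ is local, some $f_k$ has a realizable left inverse $g$. Take the least such $k$. For degree reasons, $k\ge2$.

For $\sigma\in S_k$, let $\epsilon(\sigma)\in\mathbb F$ be the class of $g\sigma f_k$. If $\epsilon(\sigma\sigma')\ne\epsilon(\sigma)\epsilon(\sigma')$, then the matrix
$$\begin{pmatrix}gf_k&g\sigma'f_k\\ g\sigma f_k&g\sigma\sigma'f_k\end{pmatrix}$$
is invertible. This would give $2Z\mid\Sigma X^{(k)}$, which is excluded. So $\epsilon$ is the trivial character or the sign character.

The image of $\phi_*$ is primitive, because $\Sigma^lX$ is a suspension. For $0<i<k$, take the component of the reduced coproduct in $V^{\otimes i}\otimes V^{\otimes(k-i)}$. This gives
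$$\mathrm{sh}_i\,f_k+\sum_{k'<k}d_{k'}f_{k'}=0 .$$
Here $\mathrm{sh}_i$ is the sum of the $(i,k-i)$-unshuffles. The maps $d_{k'}$ are realizable, being components of the suspended reduced diagonal. By minimality of $k$, no $gd_{k'}f_{k'}$ is invertible. Therefore $\epsilon(\mathrm{sh}_i)=0$. There are two cases.

* If $\epsilon$ is trivial, then $p$ divides $\binom ki$ for all $0<i<k$. So $k$ is a power of $p$.
* If $\epsilon$ is the sign, then $\epsilon(\mathrm{sh}_i)$ is the Gaussian binomial coefficient evaluated at $-1$. The case $i=1$ shows that $k$ is even. The cases $i=2i'$ show that $p$ divides $\binom{k/2}{i'}$ for $0<i'<k/2$. So $k=2p^t$.

It remains to show that $l/(k-1)$ is the same for all pairs $(l,k)$, with $k\geq 2$, such that $\Sigma^{1+l}X\mid\Sigma X^{(k)}$. Suppose $(l,k)$ and $(l',k')$ give different ratios. Put $b=(k-1)(k'-1)$, $s=l(k'-1)$ and $s'=l'(k-1)$, so that $s\neq s'$.

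By iteration, both $\Sigma^{1+s}X$ and $\Sigma^{1+s'}X$ are retracts of $\Sigma X^{(1+b)}$. A realizable endomorphism of the first that factors through the second is not invertible, for degree reasons, so it is nilpotent. Thus the $2\times2$ matrix formed from the two inclusions and the two retractions is invertible. This gives
$$\Sigma^{1+s}X\vee\Sigma^{1+s'}X\ \big|\ \Sigma X^{(1+b)} .$$
Applying this twice gives $2\Sigma^{1+s+s'}X\mid\Sigma X^{(1+2b)}$, a contradiction. ∎

## 6. Proof of Theorem C

Write $X^\vee$ for the Spanier–Whitehead dual. Consider the stable maps
$$X\xrightarrow{\,f=\mathrm{coev}\wedge1\,}X\wedge X^\vee\wedge X\xrightarrow{\,g=1\wedge\mathrm{ev}\,}X ,$$
and let $\tau$ exchange the outer factors. Then $gf=1$ and $g\tau f=\chi$. Hence
$$\begin{pmatrix}g\\ g\tau\end{pmatrix}\begin{pmatrix}f&\tau f\end{pmatrix}=\begin{pmatrix}1&\chi\\ \chi&1\end{pmatrix},\qquad g(1\pm\tau)f=1\pm\chi .\tag{6.1}$$
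If $\chi\not\equiv\pm1\pmod p$, then $2X$ is a stable retract of $X\wedge X^\vee\wedge X$. This argument goes back to Benson and Carlson [BC] for group representations.

### Part 1

We first show that some shift of $X\wedge X^\vee$ is a stable retract of some $X^{(b)}$ with $b\ge1$. This is clear if $X$ is self-dual.

In the other case, put $d=\dim V\le p$. After a shift we may assume that $V$ is even. Regard $V$ as the natural module of the algebraic group $GL_d$. By the first fundamental theorem of invariant theory [DP], all equivariant maps between tensor products of copies of $V$ and $V^*$ are linear combinations of maps built from permutations, evaluations and coevaluations. They are therefore induced by stable maps.

So every $GL_d$-summand of such a tensor product is realized by a finite spectrum. Up to equivalence, this realization respects isomorphisms, summands, tensor products and duals.

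Since $d-1<p$, the module $V^*\otimes\det=\Lambda^{d-1}V$ is a summand of $V^{\otimes(d-1)}$. Also $V$ is a summand of $V\otimes V^*\otimes V$. Hence $V\otimes\det$ is a summand of $V^{\otimes(1+d)}$, and inductively $V\otimes\det^r$ is a summand of $V^{\otimes(1+rd)}$. Let $Y_r$ be its realization.

By Lemma 2.3, $Y_{r+k}\simeq\Sigma^sY_r$ for some $r,s$ and some $k\ge1$. Then
$$\Sigma^sX\wedge X^\vee\simeq\Sigma^sY_r\wedge Y_r^\vee\simeq Y_{r+k}\wedge Y_r^\vee .$$
The last spectrum realizes $(V\otimes\det^{k-1})\otimes\Lambda^{d-1}V$, which is a summand of $V^{\otimes kd}$. This proves the claim.

In both cases, (6.1) now gives $2\Sigma^{N+s}X\mid\Sigma^NX^{(1+b)}$ for some $N,s,b$. Comparing connectivities shows that $s\ge b$.

Choose $j$ with $(j-1)b\ge N$, and put $Z_i=\Sigma^{1+is}X^{(1+(j-i)b)}$. Because $X$ is a suspension, each $Z_i$ with $i<j$ is the smash product of $X^{(1+b)}$ with a $(1+is+(j-i-1)b)$-fold suspension. This number is at least $N$, so $2Z_{i+1}\mid Z_i$. Therefore $2^j\Sigma^{1+js}X\mid\Sigma X^{(1+jb)}$, and $X$ is doubling.

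### Part 2

Here $p=2$. By [CW, Proposition 2.1], there is a map $S^{c_i+d_i}\to X_i\wedge X_i$ with Hurewicz image $\omega_i=u_i\otimes v_i+v_i\otimes u_i$, where $u_i,v_i$ is a basis of $H(X_i)$. This tensor is non-degenerate, so the map is a stable duality. By the Freudenthal theorem, the corresponding evaluation exists as a map $\Sigma X_i\wedge X_i\to S^{1+c_i+d_i}$.

Thus the maps in (6.1) for $X_i$ exist after one suspension, and $2\Sigma^{1+c_i+d_i}X_i\mid\Sigma X_i^{(3)}$. It follows that $2^\ell\Sigma^{1+M}X\mid\Sigma X^{(3)}$. Theorem B(1) gives the assertion for large $j$.

Now let $\omega=\bigotimes\omega_i\in V\otimes V$. It is symmetric and non-degenerate. Both $\omega$ and its evaluation $\mathrm{ev}$ are realizable after one suspension, and $\chi\equiv0$.

For $j=1$ we have $\beta_3(x\otimes\omega)=x\otimes\omega+\omega\otimes x$. So $(\mathrm{ev}\otimes1)\beta_3(1\otimes\omega)=1$, and Lemma 2.2 applies.

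For $j\ge2$, put $n=2j+1$, and use the notation of Lemma 3.1 with $b=2$. Its hypothesis holds:

* if $\nu=1$, then $n\ge5=8h-3$;
* if $\nu=2$, then $n=15$ or $n\ge21=8h-3$;
* if $\nu\ge3$, then $n\ge105\cdot2^{\nu-3}>8h$.

In all cases $2h\le j$. Applying Lemma 3.1 to the module $\mathbb F_2S_n/(\beta_n)$ shows that $z$ lies in the two-sided ideal generated by $\beta_n$.

By (6.1) and (2.1), $GzF=1$ on $H(\Sigma^{1+jM}X)$, where $F$ is built from permutations and $j$ copies of $\omega$, and $G$ from permutations and $j$ copies of $\mathrm{ev}$. Since $\omega$ is symmetric, $G\sigma F$ is a scalar for every $\sigma\in S_n$. Indeed, the single open chain of contractions gives the identity, and each closed chain gives $\dim V$.

So $G\sigma\beta_n\sigma'F$ is a nonzero scalar for some $\sigma,\sigma'$. Hence $\Sigma^{1+jM}X\prec\beta_n$, and Lemma 2.2 applies.

### Part 3

The space $\Sigma\mathbb CP^{(p-1)^2}$ has a wedge summand carrying exactly the classes $x^{i(p-1)}$, for $1\le i\le p-1$ [MNT]. Let $X$ be the suspension of this summand.

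Since $\mathcal P^1x^{i(p-1)}=-i\,x^{(i+1)(p-1)}$, the module $V$ is a single Jordan block of size $p-1$ over the Hopf algebra $\mathbb F_p[\mathcal P^1]/(\mathcal P^1)^p$. In particular, $X$ is stably indecomposable.

Ignoring gradings, $V$ is the first syzygy of $\mathbb F_p$, whose second syzygy is $\mathbb F_p$. So, modulo free summands, $V^{\otimes k}$ is $V$ for odd $k$ and $\mathbb F_p$ for even $k$. Thus $X$ is not doubling. Also the summand $S^2V$ of $V^{\otimes2}$ is free, because its dimension is divisible by $p$.

Suppose $\Omega\Sigma^{1+l}X\mid\Omega\Sigma X$ with $l\geq 1$. Take $k,f_k,g,\epsilon$ as in the proof of Theorem B(2). Since $V$ is a summand of $V^{\otimes k}$, the integer $k$ is odd.

The map $g(1+(1\,2))f_k$ factors through the free module $S^2V\otimes V^{\otimes(k-2)}$, so it is not invertible. Therefore $\epsilon$ is the sign character. We showed that this forces $k$ to be even, a contradiction. ∎

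## 7. Proof of Theorem E

Let $\delta$ be the top degree of the rational homology of $X$. Write $[u]$ for the self-map of $\Sigma X^{(n)}$ of degree $u$ on the suspension coordinate.

**Lemma 7.1.** *Fix $n$ and $r$. For all large $j$, the map $[p^{\delta+1}]_*$ is divisible by $p^r$ on $\Lambda_j=\pi_j(\Sigma X^{(n)})/\mathrm{torsion}$.*

*Proof.* The rational homotopy Lie algebra of $\Sigma X^{(n)}$ is free on generators of degrees between $n$ and $n\delta$. The maps $[u]$ commute, and $[u]$ acts as $u^k$ on the $k$th lower central quotient. So the Lie algebra is the direct sum of the $2^k$-eigenspaces of $[2]$, and $[u]$ acts on the $k$th of these as $u^k$.

Put $k_0=(j-1)/(n\delta)$. An element $g\in\Lambda_j$ is a sum of rational eigencomponents $g_k$ with $k_0\le k\le\delta k_0$. The polynomial $u\mapsto\sum u^kg_k$ takes values in $\Lambda_j$ at all integers $u\ge0$. By Newton interpolation, $\lfloor\delta k_0\rfloor!\,g_k\in\Lambda_j$.

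The $p$-adic valuation of this factorial is at most $\delta k_0$, and $(\delta+1)k-\delta k_0\ge k_0$. Hence
$$[p^{\delta+1}]_*g=\sum_k p^{(\delta+1)k}g_k\in p^r\Lambda_j$$
as soon as $k_0\ge r$. ∎

Suppose, for a contradiction, that $p^e$ annihilates the torsion in $\pi_*(\Sigma X)$. Put $r=2e+\delta+2$. Let $P^j=S^{j-1}\cup_{p^r}e^j$, with pinch map $q:P^j\to S^j$. For $j\geq4$ and any space $T$ there is an exact sequence of abelian groups
$$\pi_jT\xrightarrow{p^r}\pi_jT\xrightarrow{q^*}[P^j,T]\longrightarrow\pi_{j-1}T\xrightarrow{p^r}\pi_{j-1}T .\tag{7.1}$$

Choose $N\ge4$ for which there is an Adams $v_1$-self-map $v:P^{N+\kappa}\to P^N$, with $\kappa>0$, that is a suspension. Its cofibre $C$ is a $K$-acyclic finite suspension of type 2. Let $\eta:T\to LT$ denote $C$-nullification. We use two facts.

* **(a)** The map $v^*:[P^j,LT]\to[P^{j+\kappa},LT]$ is bijective for $j>N$. This holds because $\operatorname{Map}_*(C,LT)$ is contractible.
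* **(b)** The map $\eta$ induces an isomorphism on the $v_1$-periodic groups $\operatorname{colim}_k[P^{j+k\kappa},-]$. This is Bousfield's theorem that nullification with respect to a finite suspension of type $n$ preserves $v_i$-periodic homotopy groups for $i<n$ ([Bo, §§10–11]; see also [BHS]).

Choose $n>N$ prime to $p$. Let $Y$ be the retract of $\Sigma X^{(n)}$ defined by the idempotent $\beta_n/n$. By Lemma 2.2, $\Omega Y\mid\Omega\Sigma X$, so $p^e$ annihilates the torsion in $\pi_*Y$.

The rational homology of $Y$ is the suspension of the $n$th Lie power of $\tilde H_*(X;\mathbb Q)$. This is nonzero, since $\operatorname{ad}(x)^{n-1}(y)\neq0$ for independent homogeneous $x,y$. Choose $d$ with $\tilde H_d(Y;\mathbb Q)\ne0$. Then $d>N$.

The space $Y$ is finite and is rationally a wedge of spheres. By the Chern character, there is a class $\xi\in\tilde K^d(Y;\mathbb Z_{(p)})$ whose evaluation $\xi_*:\pi_dY\to\mathbb Z_{(p)}$ is nonzero. Since $C$ is $K$-acyclic, $\xi$ extends uniquely to a class $\bar\xi$ on $LY$. Put
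$$I=\bar\xi_*(\pi_dLY),$$
a nonzero subgroup of $\mathbb Z_{(p)}$.

Let $\phi$ be the composite
$$Y\longrightarrow\Sigma X^{(n)}\xrightarrow{[p^{\delta+1}]}\Sigma X^{(n)}\longrightarrow Y .$$
Then $\phi^*\xi=p^{\delta+1}\xi$. By uniqueness of extensions, $(L\phi)^*\bar\xi=p^{\delta+1}\bar\xi$.

Take any $f\in\pi_dLY$. By (b), for every large $k$ there is $x\in[P^j,Y]$, where $j=d+k\kappa$, with $\eta x=fqv^k$. Choose $k$ large enough for Lemma 7.1 to apply.

The restriction of $x$ to the bottom cell is torsion, so it is killed by $p^e$. By (7.1), $p^ex=q^*g$ for some $g\in\pi_jY$. By Lemma 7.1, $\phi_*g=p^rg'+t$ with $t$ torsion. Therefore
$$p^{2e}\phi_*x=q^*(p^{e+r}g'+p^et)=0 .$$

Applying $\eta$ gives $(v^k)^*q^*\big(p^{2e}(L\phi)_*f\big)=0$. By (a) and (7.1),
$$p^{2e}(L\phi)_*f\in p^r\,\pi_dLY .$$

Now apply $\bar\xi_*$. Since $f$ was arbitrary,
$$p^{2e+\delta+1}I\subseteq p^{2e+\delta+2}I .$$
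Thus $I\subseteq pI$, which is impossible for a nonzero subgroup of $\mathbb Z_{(p)}$. So the $p$-torsion of $\pi_*(\Sigma X)$ has unbounded order. ∎
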